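# Discrete convex analysis over all root systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwamasa developed discrete convex analysis over the classical root systems. He asked whether the tangent-cone property underlying its M-convex half holds in the exceptional types. We prove that it holds for every crystallographic root system. Consequently, local optimality implies global optimality for M-convex functions in all types, and their intrinsic characterizations hold in all types. We also replace the hole-freeness hypothesis in these characterizations by a local axiom. Finally, we prove a Fenchel-type min–max theorem with a sharp bound on denominators. No proof uses a computer.

## 1. Introduction

Let $\Phi$ be a reduced crystallographic root system spanning a Euclidean space $V$, with Weyl group $W$ and root lattice $Q$. We identify $V$ with its dual. The following definitions are those of Iwamasa [Iw].

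- An *integral M-convex polyhedron* is a nonempty polyhedron $P=\operatorname{conv}(P\cap Q)$ whose tangent cones $T_P(y)=\operatorname{cone}(P-y)$, for $y\in P$, are all generated by roots. The bounded ones are the generalized Coxeter permutahedra of [ACEP] with vertices in $Q$.
- An *M-convex set* is a set $P\cap Q$ with $P$ as above.
- An *M-convex function* is the restriction to $Q$ of a proper locally polyhedral convex function $\hat g$ such that every nonempty set $\operatorname{argmin}(\hat g-(x,\cdot))$ is an integral M-convex polyhedron.

Two points of $Q$ are *neighbours* if they differ by a root. A set $B\subseteq Q$ is *hole-free* if $B=Q\cap\operatorname{conv}B$. For $p\in B$ put
$$K_p(B)=\operatorname{cone}\{\alpha\in\Phi: p+\alpha\in B\}.$$

### Previous results

In type $A$ this is Murota's discrete convex analysis [Mu]. Iwamasa proved that $T_P(p)=K_p(P\cap Q)$ when all components of $\Phi$ have type $A$, $B$, $C$ or $D$ [Iw, Proposition 6.8]. For those types he deduced the local optimality criterion and the characterizations of M-convex sets and functions [Iw, Theorems 6.10, 7.5, 7.7].

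His conjugacy theorem and main L-convex results hold in all types. He identifies the tangent-cone identity as the principal obstacle to a theory for all root systems, and poses the exceptional case as a problem in his concluding section. He also shows that discrete Fenchel duality fails in type $C_3$, and asks for a replacement. I know of no later progress on either problem.

### New results

**Theorem 1.** *For every $\Phi$, every integral M-convex polyhedron $P$ and every $p\in P\cap Q$,*
$$T_P(p)=\operatorname{cone}\{\alpha\in\Phi:p+\alpha\in P\}.$$

The cases $G_2,F_4,E_6,E_7,E_8$ are new. The classical proof shows that a root in $T_P(p)$ is a feasible step or a sum of two feasible steps. That statement is false in every exceptional type (Example 7). We use instead a theorem that rounds a real point of $P$ to a lattice point while keeping it close to several centres at once.

**Theorem 2.** *Let $\Phi$ be arbitrary.*

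**(a)** *If $g$ is M-convex and $p\in\operatorname{dom}g$, then $p$ minimizes $g$ if and only if $g(p)\le g(p+\alpha)$ for all $\alpha\in\Phi$.*

**(b)** *A nonempty set $B\subseteq Q$ is M-convex if and only if it satisfies the following two conditions.*

- **(T)** *$q-p\in K_p(B)$ for all $p,q\in B$.*
- **(H)** *If $c\in Q\setminus B$ has a neighbour in $B$, then it has a neighbour $r\in B$ with $c-r\notin K_r(B)$.*

**(c)** *Let $g:Q\to\mathbb R\cup\{+\infty\}$ have nonempty domain $B$, and write $g_p(\alpha)=g(p+\alpha)-g(p)$. Then $g$ is M-convex if and only if $B$ satisfies (H) and the following two conditions hold.*

- **(V)** *For each $p\in B$ there is $x\in V$ with $(x,\alpha)\le g_p(\alpha)$ for all $\alpha\in\Phi$.*
- **(E)** *For all $p,q\in B$ there are $\mu_\alpha\ge0$, indexed by the roots with $p+\alpha\in B$, such that*
$$q-p=\sum\mu_\alpha\alpha,\qquad g(q)-g(p)\ge\sum\mu_\alpha g_p(\alpha).$$

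*In (b) and (c), condition (H) may be replaced by hole-freeness of $B$.*

The characterizations in [Iw] assume hole-freeness, which refers to the whole convex hull. Condition (H) involves only points within two root steps of $c$. The versions with (H) therefore go beyond [Iw] in the classical types as well.

For the last result let $\Phi$ be irreducible, and let $a$ be the largest coefficient of its highest root:

| type | $A$ | $B,C,D$ | $G_2,E_6$ | $F_4,E_7$ | $E_8$ |
|---|---|---|---|---|---|
| $a$ | 1 | 2 | 3 | 4 | 6 |

The hyperplanes $(\alpha,x)=k$, with $\alpha\in\Phi$ and $k\in\mathbb Z$, triangulate $V$. Let $\mathcal V$ be the vertex set. A function $f:\mathcal V\to\mathbb R\cup\{+\infty\}$ is *integral L-convex* if its simplexwise affine extension $\bar f$ is proper and convex, and $\partial\bar f(x)$ is an integral M-convex polyhedron for each $x\in\operatorname{dom}\bar f$. This agrees with Iwamasa's definition by [Iw, Theorems 5.12 and 7.2, Proposition 6.2]. For $p\in V$ put $f^*(p)=\sup_{x\in\mathcal V}((p,x)-f(x))$.

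**Theorem 3.** *If $f_1,f_2$ are integral L-convex and $\inf(f_1+f_2)$ is finite, then*
$$\min_{x\in\mathcal V}\bigl(f_1(x)+f_2(x)\bigr)=\max_{1\le m\le a}\ \max_{p\in\frac1mQ}\bigl(-f_1^*(p)-f_2^*(-p)\bigr).$$
*For no $\Phi$ can $a$ be replaced by a smaller integer.*

In type $A$ this is Murota's duality theorem [Mu]. In type $B$ it corresponds to the known half-integrality of intersections of two integral bisubmodular polyhedra; see [Cu]. Theorem 3 does not give a min–max formula for minimizing a sum of two M-convex functions over $Q$.

## 2. Preliminaries

Write $\gamma^\vee=2\gamma/|\gamma|^2$. A *weight* is a vector $\lambda$ with $(\lambda,\gamma^\vee)\in\mathbb Z$ for all $\gamma\in\Phi$. Put $\Pi(\lambda)=\operatorname{conv}W\lambda$.

A *root subspace* is a subspace $L$ spanned by roots. Put $\Phi_L=\Phi\cap L$, with Weyl group $W_L$. A weight $\nu$ is *$L$-minuscule* if $|(\nu,\gamma^\vee)|\le1$ for all $\gamma\in\Phi_L$.

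We use the following standard facts; see [Bo, Chapter VI §1 and Chapter VIII §7].

- **(R1)** If $L$ is a root subspace and $y\in L^\perp$, there is a base $\Delta$ for which $y$ is dominant and $\Delta\cap L$ spans $L$. (Take a closed chamber containing a generic point of $L^\perp$ near $y$.) In particular, $Q\cap L=\mathbb Z\Phi_L$.
- **(R2)** If $\lambda$ is dominant, then $\Pi(\lambda)\subseteq\lambda-\operatorname{cone}\Delta$.
- **(R3)** Two $L$-minuscule weights that differ by an element of $\mathbb Z\Phi_L$ are $W_L$-conjugate.
- **(R4)** For a root $\gamma$, we have $\Pi(\gamma)\cap Q\subseteq\Phi\cup\{0\}$. If $\Phi$ is irreducible, its short roots form one orbit $S$, they span $V$, and $Q\cap\operatorname{conv}S=S\cup\{0\}$. In simply laced types all roots count as short.

Faces are always nonempty, and $L(F)$ denotes the direction space of $\operatorname{aff}F$. A *flat* is a set $p+L$ with $p\in Q$ and $L$ a root subspace. A *$\Phi$-polyhedron* is a nonempty polyhedron in which the affine hull of every face is a flat.

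Every integral M-convex polyhedron is a $\Phi$-polyhedron. Indeed, each face $F$ contains a point of $Q$. Also, $L(F)$ is the lineality space of a cone generated by roots, so it is spanned by roots.

We need two elementary properties of $\Phi$-polyhedra.

- **(P1)** Suppose $\Phi\cap L(P)$ splits into two mutually orthogonal sets, spanning $L_1$ and $L_2$. Then $P=p+P_1+P_2$ for any $p\in P\cap Q$, with $\Phi$-polyhedra $P_i\subseteq L_i$. This holds because the direction space of each facet contains $L_1$ or $L_2$.
- **(P2)** Every $\Phi$-polyhedron is defined by inequalities $(u,y)\le k$, where $k\in\mathbb Z$ and $u$ lies in a fixed finite set of vectors that are integer-valued on $Q$. This holds because there are finitely many root subspaces. Hence $\Phi$-polyhedra have only finitely many distinct intersections with any given bounded set.

## 3. Simultaneous rounding

The next lemma is the split case of the root-theoretic Kottwitz–Rapoport conjecture. It was proved by Gashi [Ga, Theorem 1.2], after special cases in [KR, Lu]. We include a short proof.

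**Lemma 4.** *Let $\lambda$ be a weight, $L$ a root subspace, and $\nu\in\lambda+Q$ an $L$-minuscule weight. If $\nu+L$ meets $\Pi(\lambda)$, then $\nu\in\Pi(\lambda)$.*

*Proof.* The set $X=\Pi(\lambda)\cap(\lambda+Q)$ is $W$-stable. If $\mu\in X$, $\gamma\in\Phi$ and $(\mu,\gamma)>0$, then $\mu-\gamma\in X$, since this point lies on the segment $[\mu,s_\gamma\mu]$.

Let a bar denote orthogonal projection to $L^\perp$, which is the same as averaging over $W_L$. Then $y=\bar\nu$ lies in $\Pi(\lambda)$. Choose $\Delta$ as in (R1), and replace $\lambda$ by its dominant conjugate. For $\mu\in X$ we can write uniquely
$$\bar\mu-y=\sum_{\gamma\in\Delta\setminus L}k_\gamma(\mu)\,\bar\gamma,\qquad k_\gamma(\mu)\in\mathbb Z.$$
By (R2), all $k_\gamma(\lambda)$ are nonnegative. Among the $\mu\in X$ with all $k_\gamma(\mu)\ge0$, choose one minimizing $\sum k_\gamma(\mu)$.

Suppose $\xi=\bar\mu-y$ is nonzero. Since $(y,\bar\gamma)=(y,\gamma)\ge0$ for $\gamma\in\Delta$,
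$$(\bar\mu,\xi)=|\xi|^2+(y,\xi)>0.$$
So $(\bar\mu,\gamma)>0$ for some $\gamma$ with $k_\gamma(\mu)\ge1$. By averaging, $(w\mu,\gamma)>0$ for some $w\in W_L$. Then $w\mu-\gamma\in X$ contradicts minimality. Hence $X$ meets $\nu+L$.

Take a shortest $\mu\in X\cap(\nu+L)$. It is $L$-minuscule, because $(\mu,\gamma^\vee)\ge2$ with $\gamma\in\Phi_L$ would make $\mu-\gamma$ shorter. By (R1) and (R3), $\nu\in W_L\mu\subseteq X$. ∎

**Theorem 5 (rounding).** *Let $P$ be a $\Phi$-polyhedron. Let $c_1,\dots,c_k$ be weights whose pairwise differences are $L(P)$-minuscule, and let $\lambda_i\in Q-c_i$. If $P$ meets*
$$C=\bigcap_{i=1}^k\bigl(c_i+\Pi(\lambda_i)\bigr),$$
*then $P\cap C$ contains a point of $Q$.*

*Proof.* Let $F$ be a face of least dimension that meets $C$. Put $A=\operatorname{aff}F$ and $L=L(F)$. Let $b$ be the average of the $c_i$, and let $r$ be a point of $A\cap Q$ nearest to $b$.

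Fix $\gamma\in\Phi_L$. Comparing $r$ with $r\pm\gamma$ gives $|(r-b,\gamma^\vee)|\le1$. Thus the integers $(r-c_i,\gamma^\vee)$ have average in $[-1,1]$, and they differ pairwise by at most $1$. So they all lie in $\{-1,0,1\}$.

Hence each $r-c_i$ is $L$-minuscule. Also $(r-c_i)+L=A-c_i$ meets $\Pi(\lambda_i)$. Lemma 4 gives $r\in C$.

If $r\notin F$, the segment from a point of $F\cap C$ to $r$ meets a proper face of $F$. That segment lies in the convex set $C$, contradicting the choice of $F$. ∎

## 4. Proof of Theorem 1

The inclusion $\supseteq$ is clear. By translation and Farkas' lemma, the reverse inclusion follows from the next statement.

**Proposition 6.** *Let $P$ be a $\Phi$-polyhedron containing $0$, and suppose $(x,\cdot)$ is positive somewhere on $P$. Then $P$ contains a root $\rho$ with $(x,\rho)>0$.*

Take a counterexample with $\dim V$ minimal.

### 4.1. Reductions

Any face through $0$ is a $\Phi_L$-polyhedron in its own span $L$, by (R1). Minimality therefore shows that $P$ is full-dimensional, and that $(x,\cdot)\le0$ on every proper face through $0$. By (P1) and minimality, $\Phi$ is irreducible.

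The open half-space $\{(x,\cdot)>0\}$ is connected, meets $T_P(0)$, and misses the boundary of $T_P(0)$. So it is contained in $T_P(0)$.

Normalize the short roots to have squared length $2$. Call two short roots *adjacent* if their inner product is $1$, or equivalently if their difference is a short root. Scale $x$ so that its maximum on $S$ is $1$, and put
$$O=\{\beta\in S:(x,\beta)=1\}.$$
Then $O\cap P=\emptyset$. Moreover:

> **(†)** If $\rho\in P\cap S$ is adjacent to $\beta\in O$, then $\beta-\rho\in O$.

Indeed, $\beta-\rho\in S$ and $(x,\rho)\le0$.

Fix $\alpha\in O$. Since $\alpha\in T_P(0)\setminus P$, the last point of $[0,\alpha]$ in $P$ is $z=t\alpha$ with $0<t<1$. It lies on a facet $F$ that is not parallel to $\alpha$. Write
$$\operatorname{aff}F=\{y:(\eta,y)=t\},\qquad(\eta,\alpha)=1.$$
Note that $0\notin F$. We use Theorem 5 in two ways.

**Claim A.** *Let $G$ be a face of $F$, let $\beta_1,\dots,\beta_k\in O$ be pairwise adjacent, and put $\beta_0=0$. Suppose that $G$ meets $\operatorname{conv}(\beta_0,\dots,\beta_k)$, and that $\beta_0,\dots,\beta_k$ are distinct modulo $L(G)$. Then $G$ contains a short root adjacent to all of $\beta_1,\dots,\beta_k$.*

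*Proof.* For $i\ne j$, the difference $\beta_i-\beta_j$ is a short root outside $L(G)$. It is $L(G)$-minuscule by the strict Cauchy–Schwarz inequality. The simplex $\operatorname{conv}(\beta_0,\dots,\beta_k)$ lies in each $\beta_i+\operatorname{conv}S$. Theorem 5 and (R4) give $\rho\in G$ with $\rho-\beta_i\in S\cup\{0\}$ for $0\le i\le k$. No $\beta_i$ lies in $G$, so all these differences lie in $S$. ∎

**Claim B.** *If $c$ is an $L(F)$-minuscule weight with $(c,\alpha)>0$, then $F$ contains a short root $\rho$ with $(c,\rho)>0$.*

*Proof.* The polytope $c+\Pi(-c)$ contains $0$ and $c-s_\alpha c=(c,\alpha^\vee)\alpha$. So it contains $z$. Apply Theorem 5 to $F$ with centres $0$ and $c$, and polytopes $\operatorname{conv}S$ and $c+\Pi(-c)$. We get $\rho\in F\cap S$ with $|\rho-c|\le|c|$. Hence $(c,\rho)\ge1$. ∎

### 4.2. A square of short roots

Claim A gives $r\in F\cap S$ adjacent to $\alpha$. By (†), $\alpha-r\in O$.

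The roots $\alpha$ and $\alpha-r$ are adjacent, and $\eta$ takes the distinct values $0,1,1-t$ on $0,\alpha,\alpha-r$. So Claim A gives $r'\in F\cap S$ adjacent to both $\alpha$ and $\alpha-r$. Then $(r,r')=0$, and (†) gives
$$\alpha,\quad\alpha-r,\quad\alpha-r',\quad\alpha-r-r'\ \in O.$$

The Gram determinant of $\alpha,r,r'$ is $4$, so the rank is at least $3$. This excludes $G_2$. Type $B_n$ is also excluded, since it has no adjacent short roots.

The roots $\alpha$ and $\alpha-r-r'$ are orthogonal. Their sum $v=2\alpha-r-r'$ satisfies
$$|v|^2=4,\qquad(x,v)=2.$$

### 4.3. Types $F_4,E_6,E_7,E_8$

We use orthonormal coordinates in which $\Phi$ consists of the vectors $\pm e_i\pm e_j$ ($1\le i<j\le d$) and the following further roots.

| type | $d$ | further roots |
|---|---|---|
| $F_4$ | 4 | the long roots $\pm2e_i$ and $(\pm1,\pm1,\pm1,\pm1)$ |
| $E_6$ | 5 | $\frac12(\pm1,\dots,\pm1,\pm\sqrt3)$, with an even number of minus signs |
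| $E_7$ | 6 | $\pm\sqrt2e_7$, and $\frac12(\pm1,\dots,\pm1,\pm\sqrt2)$ with an even number of minus signs in the first six places |
| $E_8$ | 8 | $\frac12(\pm1,\dots,\pm1)$, with an even number of minus signs |

The group $W$ is transitive on sums of two orthogonal short roots. In $F_4$ these sums are the long roots. In $E_6,E_7,E_8$, the roots orthogonal to a given root form the irreducible systems $A_5,D_6,E_7$, so $W$ is transitive on orthogonal pairs of roots. We may therefore assume $v=2e_1$.

**Step 1: the set $O$.** For $2\le j\le d$, the short roots $e_1\pm e_j$ have sum $v$. Since $(x,v)=2$, both lie in $O$. Thus $x_1=1$ and $x_2=\dots=x_d=0$. In $F_4$ and $E_8$ this says that $x=e_1$.

In $E_6$ write $x=e_1+\sigma e_6/\sqrt3$, and in $E_7$ write $x=e_1+\sigma e_7/\sqrt2$. On the further roots, $x$ takes the values $(\pm1\pm\sigma)/2$, and also $\pm\sigma$ in $E_7$. So $|\sigma|\le1$.

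If $|\sigma|=1$, then $x$ takes only the values $0,\pm1$ on $\Phi$. Claim B with $c=x$ then contradicts the choice of $P$. Hence $|\sigma|<1$.

In all four types we conclude that
$$O=\{e_1\pm e_j:2\le j\le d\},\qquad\text{and}\qquad(x,\rho)>0\ \text{ for all }\rho\in S\text{ with }\rho_1>0.\tag{1}$$

**Step 2: constraints on the faces of $F$.** The roots $\alpha$ and $\beta:=\alpha-r'$ are adjacent elements of $O$. After a signed permutation of $e_2,\dots,e_d$, we have
$$\alpha=e_1+e_2,\quad\beta=e_1+e_3,\quad r=e_2+e_3,\quad r'=e_2-e_3.$$
This may change the parity rules in the table, which we do not use again. Since $r,r'\in F$ and $(\eta,\alpha)=1$,
$$\eta_1=1-t,\qquad\eta_2=t,\qquad\eta_3=0.$$

Suppose $\rho\in P\cap S$ is adjacent to $e_1+\varepsilon e_j\in O$, where $\varepsilon=\pm1$. By (†) and (1), $\rho_1=0$, and hence $\rho_j=\varepsilon$. So a short root in $P$ adjacent to both $\alpha$ and $\beta$ must equal $e_2+e_3$. It cannot also be adjacent to $e_1\pm e_j$ with $j\ge4$.

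Let $G$ be any face of $F$ meeting $\operatorname{conv}(0,\alpha,\beta)$. The points $0,\alpha,\beta$ have distinct $\eta$-values, so they are distinct modulo $L(G)$. Claim A now gives two conclusions.

- **(i)** $e_2+e_3\in G$.
- **(ii)** For $4\le j\le d$, each of $e_j$ and $-e_j$ is congruent modulo $L(G)$ to one of $-e_1,e_2,e_3$.

Indeed, if (ii) failed for $\varepsilon e_j$, then Claim A would apply to $\alpha,\beta,e_1+\varepsilon e_j$.

**Step 3: the case $t\ne\frac12$.** Apply (ii) to $G=F$. For $4\le j\le d$, both $\eta_j$ and $-\eta_j$ lie in $\{t-1,t,0\}$. Since $t\ne1-t$, this forces $\eta_j=0$.

So $\eta$ takes only the nonzero values $1,1-2t,1-t$ on $O$. Also $(\eta,v)\ne0$.

By the table, the only roots $\gamma$ with $|(v,\gamma^\vee)|\ge2$ are those in $\pm O$, together with $\pm v$ in type $F_4$. None of these lies in $L(F)$. So $v$ is $L(F)$-minuscule. Claim B gives a short root $\rho\in F$ with $\rho_1>0$. By (1), $(x,\rho)>0$, a contradiction.

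**Step 4: the case $t=\frac12$.** Now $\beta\in\operatorname{aff}F\setminus F$. Let $z'$ be the last point of $[z,\beta]$ in $F$. It lies on a facet $G$ of $F$ with $\beta\notin\operatorname{aff}G$. Since $z'\in\operatorname{conv}(0,\alpha,\beta)$, both (i) and (ii) apply to $G$.

We show that $e_1-e_2\in L(G)$. The vectors $-e_1,e_2,e_3$ have $\eta$-values $-\frac12,\frac12,0$, and $\eta$ vanishes on $L(G)$. So (ii) with $j=4$ leaves two possibilities.

- The vectors $e_4,-e_4$ are congruent to $-e_1,e_2$ in some order. Adding the two congruences gives $e_1-e_2\in L(G)$.
- Both $e_4$ and $-e_4$ are congruent to $e_3$. Then $e_3\in L(G)$. Since $z'\in[z,\beta]$, we have $z'=\tau e_1+(1-\tau)e_2+(2\tau-1)e_3$ with $\tau\ge\frac12$. By (i), $z'-e_2-e_3\in L(G)$. Hence $\tau(e_1-e_2)\in L(G)$.

In either case $\beta=(e_2+e_3)+(e_1-e_2)\in\operatorname{aff}G$, a contradiction. This settles all exceptional types.

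### 4.4. Types $A$, $C$, $D$

These cases are due to Iwamasa [Iw]. We give a short argument for completeness, using standard coordinates.

In type $A$, the hyperplane of $F$ has the form $\sum_{i\in I}y_i=k$ with $k\in\mathbb Z$. This makes $t$ an integer, a contradiction.

In types $C_n$ and $D_n$, the lattice $Q$ consists of the integer vectors with even coordinate sum. We may take $\alpha=e_1+e_2$. The orthogonal complement of a root subspace has a basis of $\{0,\pm1\}$-vectors with disjoint supports. In particular, every facet inequality has the form $(u,y)\le k$ with $u\in\{0,\pm1\}^n$ and $k\in\mathbb Z$. Thus $t=\frac12$.

Let $G$ be the smallest face containing $z$, and let $u_1,\dots,u_m$ be such a basis of $L(G)^\perp$. The numbers $(u_i,z)$ are integers, since $\operatorname{aff}G$ meets $Q$. They are not all zero, since $\alpha\notin L(G)$. So one $u_i$ has equal nonzero entries in positions $1$ and $2$. Hence $e_1,e_2\in\operatorname{aff}G$.

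In fact $e_1,e_2\in G$. A facet inequality that is strict at $z$ gives $(u,e_i)\le(u,z)+1<k+1$ for $i=1,2$, and so it holds at $e_i$.

Let $I$ be the set of coordinates outside the supports of all the $u_i$. If $I$ were empty, the coordinate sum would have constant parity on the integer points of $\operatorname{aff}G$. This is impossible, because $\operatorname{aff}G$ contains both $e_1$ and a point of $Q$.

Each root in $L(G)$ is supported either in $I$ or in its complement. By (P1), $G=G'\times G''$, where $G''\subseteq\mathbb R^I$ has $0$ in its interior. The facet inequalities of $G''$ have the integral form above, so $\pm e_l\in G''$ for $l\in I$.

Therefore the roots $e_1+e_l$ and $e_2-e_l$ lie in $P$. Their sum is $\alpha$, so $x$ is positive on one of them. This contradiction proves Proposition 6 and Theorem 1. ∎

**Example 7.** Let $\Phi$ be exceptional, with highest root $\theta$. Let $\beta$ be a simple root with coefficient $a$ in $\theta$, and let $\omega$ be the fundamental coweight dual to $\beta$. Let $W'$ be generated by the reflections in $\theta$ and in the simple roots other than $\beta$.

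The orbit polytope $P=\operatorname{conv}W'\beta$ has vertices in $Q$ and edges parallel to roots, so it is integral M-convex. The orbit has barycentre $0$, and it spans $V$ because the extended Dynkin diagram is connected. So $0$ is an interior point, and $\theta\in T_P(0)$.

On $W'\beta$, the values of $\omega$ are congruent to $1$ modulo $a$ and are at most $a$. Hence $(\omega,\cdot)\le1$ on $P$. Every expression of $\theta$ as a nonnegative combination of roots in $P$ therefore has coefficient sum at least $a\ge3$.

## 5. Proof of Theorem 2

**Lemma 8.** *The lattice points of an integral M-convex polyhedron $P$ are connected by root steps within $P$.*

*Proof.* A minimal face $A$ of $P$ is a flat. By (R1), $A\cap Q$ is connected by root steps. By (P2), $A$ is the set of maximizers on $P$ of a functional that is integer-valued on $Q$. By Theorem 1, every lattice point of $P\setminus A$ has a neighbour in $P$ with a larger value. Finitely many such steps reach $A$. ∎

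The next lemma can also be extracted from [Iw, Theorem 5.21 and the proof of Theorem 7.5].

**Lemma 9.** *If a nonempty set $B\subseteq Q$ satisfies (T), then $\operatorname{conv}B$ is an integral M-convex polyhedron.*

*Proof.* Suppose $x\ne0$ is bounded above on $B$. Choose $p\in B$ whose value is within less than $\min\{(x,\alpha):\alpha\in\Phi,\ (x,\alpha)>0\}$ of the supremum. Then $x$ is nonpositive on $K_p(B)$, so $p$ is a maximizer by (T).

By separation,
$$P:=\overline{\operatorname{conv}}\,B=\bigcap_{p\in B}\bigl(p+K_p(B)\bigr).\tag{2}$$
Only finitely many cones $K_p(B)$ occur, so $P$ is a polyhedron. By the first paragraph, every face $F$ of $P$ meets $B$.

For $p\in B\cap F$, the cone $T_F(p)$ is a face of $T_P(p)=K_p(B)$. Hence it equals $K_p(B\cap F)$. So $B\cap F$ satisfies (T), and (2) applied to $B\cap F$ gives $\overline{\operatorname{conv}}(B\cap F)=F$.

Thus $\operatorname{relint}F\subseteq\operatorname{conv}B$ for every face $F$, and $P=\operatorname{conv}B$. Finally, the tangent cone of $P$ at a point of $\operatorname{relint}F$ is $K_p(B)-K_p(B\cap F)$, which is generated by roots. ∎

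**Proof of (b).** Let $B=P\cap Q$ be M-convex. It is hole-free, and Theorem 1 gives (T).

To prove (H), let $c\in Q\setminus B$, and let $c+\gamma\in B$ with $\gamma\in\Phi$. Consider the last point in $P$ of the segment from $c+\gamma$ to $c$. Some defining inequality $(u,y)\le k$ of $P$ is tight there and is violated at $c$. The face defined by this inequality meets $c+\Pi(\gamma)$. By Theorem 5 and (R4), that face contains a neighbour $r$ of $c$. Now $u$ is nonpositive on $K_r(B)$ and positive on $c-r$. This proves (H).

Conversely, assume (T). By Lemma 9, $P=\operatorname{conv}B$ is integral M-convex. If $B$ is hole-free, we are done. Otherwise Lemma 8 gives a point $c\in(P\cap Q)\setminus B$ with a neighbour in $B$. By (T), $c-r\in K_r(B)$ for every $r\in B$, so (H) fails. ∎

**Proof of (a) and of necessity in (c).** Let $\hat g$ be the extension of an M-convex function $g$. It has a subgradient at every point of its domain, which gives (V).

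Let $p,q\in B$. Then $\hat g$ is affine on $[p,p+\varepsilon(q-p)]$ for some $\varepsilon>0$. Let $x$ be a subgradient at the midpoint of this segment. The whole segment lies in $P=\operatorname{argmin}(\hat g-(x,\cdot))$.

Theorem 1 gives $q-p=\sum\mu_\alpha\alpha$, with $\mu_\alpha\ge0$ and $p+\alpha\in P$ for each root in the sum. Therefore
$$\sum\mu_\alpha g_p(\alpha)=\sum\mu_\alpha(x,\alpha)=(x,q-p)\le g(q)-g(p).$$
This proves (E), and (a) follows at once.

The set $B$ is hole-free because $\operatorname{dom}\hat g$ is convex. It satisfies (T) by (E). So it satisfies (H) by (b). ∎

**Proof of sufficiency in (c).** Condition (E) implies (T), so $B$ is M-convex by (b). Put
$$B_x=\operatorname{argmin}(g-(x,\cdot)),\qquad D_p=\{x:(x,\alpha)\le g_p(\alpha)\text{ for all }\alpha\in\Phi\}.$$
By (E), $p\in B_x$ if and only if $x\in D_p$. By (V), each $D_p$ is nonempty.

It follows that the closed convex envelope $\hat g$ of $g$ is proper, has domain $\operatorname{conv}B$, and agrees with $g$ on $Q$. The function $\hat g-(x,\cdot)$ attains its minimum at every point of $P_x:=\operatorname{conv}B_x$. In particular, $B_x$ is hole-free.

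For $p,q\in B_x$, condition (E) gives
$$0\ge\sum\mu_\alpha\bigl(g_p(\alpha)-(x,\alpha)\bigr),$$
and every term is nonnegative. So only roots with $p+\alpha\in B_x$ occur with $\mu_\alpha>0$. Thus $B_x$ satisfies (T), and every nonempty $P_x$ is integral M-convex.

We show that $U=\bigcup_xP_x$ equals $\operatorname{conv}B$. The set $U$ is closed by (P2). Suppose $q\in\operatorname{conv}B\setminus U$, and let $y$ be a point of $U$ nearest to $q$. Write $y$ as a convex combination, with positive coefficients, of points $p_i$ in a single $B_{x_0}$.

On the nonempty polyhedron $\bigcap_iD_{p_i}$, the function $x\mapsto(x,q-y)$ is bounded above by $\hat g(q)-\hat g(y)$. Let $x$ be a maximizer. By linear programming duality, $q-y$ is a nonnegative combination of roots $\alpha$ for which some constraint $(x,\alpha)\le g_{p_i}(\alpha)$ is tight. For such a constraint, $p_i+\alpha\in B_x$. All the $p_i$ lie in $B_x$ as well. Hence $y+\varepsilon(q-y)\in P_x$ for small $\varepsilon>0$, contradicting the choice of $y$.

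So the polyhedra $P_x$ cover $\operatorname{dom}\hat g$, and $\hat g$ is affine on each of them. By (P2), $\hat g$ is locally polyhedral.

Finally, a minimizer of $\hat g-(x,\cdot)$ lies in some $P_{x'}$, so it is a convex combination of minimizers in $Q$. Hence $\operatorname{argmin}(\hat g-(x,\cdot))=P_x$, and $g$ is M-convex. ∎

## 6. Proof of Theorem 3

The vertices of the fundamental alcove are $0$ and the fundamental coweights divided by the corresponding coefficients of the highest root [Bo, Chapter VI §2]. Consequently:

> **(R5)** For $y\in\mathcal V$, there is a positive integer $b\le a$ such that $by$ is integer-valued on $Q$.

The next proof uses this fact in the manner of Borel and de Siebenthal.

**Lemma 10.** *If two $\Phi$-polyhedra meet, they have a common point in $\frac1mQ$ for some $m\le a$.*

*Proof.* Choose faces $F_1,F_2$ of the two polyhedra that meet, with $\dim F_1+\dim F_2$ minimal. Write $\operatorname{aff}F_i=p_i+L_i$ with $p_i\in Q$. The intersection of these two flats lies in $F_1\cap F_2$. Otherwise a segment leaving $F_1\cap F_2$ would produce a smaller pair of faces that meet.

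Put $L=L_1+L_2$. Let $m$ be the exponent of the finite abelian group
$$(Q\cap L)\big/\bigl((Q\cap L_1)+(Q\cap L_2)\bigr).$$
Since $p_2-p_1\in Q\cap L$, we have $m(p_2-p_1)=l_1-l_2$ with $l_i\in Q\cap L_i$. Then $p_1+l_1/m=p_2+l_2/m$ is a common point.

It remains to bound $m$. The group has a character of order $m$, which we write as $q\mapsto e^{2\pi i(y,q)}$ with $y\in L$. The vector $y$ is integer-valued on a set of roots spanning $L$. So its projection to each irreducible component of $\Phi_L$ is a vertex of the triangulation for that component.

By (R1), the Dynkin diagram of $\Phi_L$ is a subdiagram of that of $\Phi$. At most one of its components is not of type $A$, and the highest root of that component has coefficients at most $a$. Applying (R5) to each component gives $m\le a$. ∎

**The min–max formula.** The inequality $\ge$ follows from the definition of $f_i^*$.

We first show that the minimum is attained. On an edge $[x,y]$ of the triangulation in $\operatorname{dom}\bar f_i$, we have $f_i(y)-f_i(x)=(p,y-x)$, where $p\in Q$ is a subgradient at the midpoint. By (R5), this number lies in $\frac1{60}\mathbb Z$. The domain is a connected subcomplex. So the finite values of $f_1+f_2$ lie in one coset of $\frac1{60}\mathbb Z$, and the infimum is attained at some $x\in\mathcal V$.

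This vertex also minimizes the simplexwise affine function $\bar f_1+\bar f_2$ on $V$. Both summands are polyhedral near $x$. The sum rule [Ro, Theorem 23.8] therefore gives
$$\partial\bar f_1(x)\cap\bigl(-\partial\bar f_2(x)\bigr)\ne\emptyset.$$
By Lemma 10, this intersection contains a point $p\in\frac1mQ$ with $m\le a$. Then
$$f_1^*(p)=(p,x)-f_1(x),\qquad f_2^*(-p)=-(p,x)-f_2(x),$$
and equality follows.

**Sharpness.** Let $\omega$ be a fundamental coweight with $(\omega,\theta)=a$, where $\theta$ is the highest root. On $\mathcal V$ define
$$f_1(x)=\max\{0,(\theta,x)\},\qquad f_2(x)=\begin{cases}-s&\text{if }x=s\omega,\\+\infty&\text{if }x\notin\mathbb R\omega.\end{cases}$$
The extensions $\bar f_i$ are given by the same formulas. Their subdifferentials are, respectively, the faces of $[0,\theta]$ and the flat $\{(\omega,\cdot)=-1\}$. So both functions are integral L-convex, and $\min(f_1+f_2)=0$.

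The dual objective is finite only if $p\in[0,\theta]$ and $(\omega,p)=1$, that is, only at $p=\theta/a$. Since $\theta$ is primitive in $Q$, this point does not lie in $\frac1mQ$ for any $m<a$. ∎
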